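# The generalized Hartree equation with $p<2$: the exact weighted range, and generic global well-posedness in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the parameters for which the generalized Hartree equation with $1<p<2$ is locally well-posed in the weighted classes of non-vanishing data used by Arora, Riaño and Roudenko. The new range contains the ground states. For $N-\gamma<2$ and $p$ in an explicit interval below $2$, we also remove the weights and the non-vanishing condition, and prove global well-posedness for a residual set of data in $H^1$.

## 1. Introduction

Let $N\ge1$, $0<\gamma<N$, $1<p<2$ and $\mu\in\mathbb C\setminus\{0\}$. We study
$$i\partial_tu+\Delta u+\mu g(u)=0,\qquad g(u)=V[u]\,|u|^{p-2}u,\qquad V[u]=|x|^{-(N-\gamma)}*|u|^p \tag{1}$$
on $\mathbb R^N$. For $p\ge2$ there is a local theory in $H^1$ [3]. For $p<2$ the map $z\mapsto|z|^{p-2}z$ is not Lipschitz at $0$, and the main difficulty is uniqueness.

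Put $n=\lfloor N/2\rfloor+1$. For $m>0$ and integers $M\ge n$, $K\ge M+m$, let $X$ be the Banach space with norm
$$\|u\|_X=\|\langle x\rangle^mu\|_\infty+\sum_{j=n}^M\|\langle x\rangle^m\nabla^ju\|_2+\sum_{j=M+1}^K\|\nabla^ju\|_2 .$$
Let $X_*=\{u\in X:\inf\langle x\rangle^m|u|>0\}$. Classes of this kind were introduced by Cazenave and Naumkin [7]; see [11] for a recent one-dimensional version for local nonlinearities.

### The previous result

To my knowledge, the best result for $p<2$ is that of Arora, Riaño and Roudenko [2, Theorem 1.1]. It gives local well-posedness for data in $X_*$ when
$$\frac43<p<2,\qquad \gamma<\frac{N(3p-4)}{2p},\qquad \max\Big\{\frac{2\gamma+N}{4(p-1)},\frac N2\Big\}<m<\frac{N-2\gamma}{2(2-p)},$$
under regularity assumptions that include $M>4\lfloor N/2\rfloor+5+m$ and $K>M+m$. Their norm also contains $\|\langle x\rangle^m\nabla^ju\|_\infty$ for $j<n$. For such $M$ it is equivalent to ours, by Sobolev embedding and interpolation on unit balls.

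Their hypotheses force $\gamma<N/2$, which excludes the Coulomb case $N=3$, $\gamma=2$. As noted in [2], they also exclude the ground states. The data they cover form a meagre subset of $H^1$.

### New results

**Theorem A (the exact range).** Consider the condition
$$\gamma<\frac{2N(p-1)}p,\qquad \frac{\gamma}{2(p-1)}\le m\le\frac{N-\gamma}{2-p}. \tag{2}$$

1. Suppose (2) holds, and let $L,\lambda>0$. There is $T>0$ such that every $u_0$ with $\|u_0\|_X\le L$ and $\langle x\rangle^m|u_0|\ge\lambda$ has a unique solution $u\in C([-T,T];X)$. The solution stays in $X_*$ and is a Lipschitz function of $u_0$.
2. Suppose (2) fails. Then no $u_0\in X_*$ has a distributional solution with $\langle x\rangle^mu\in C([0,T];L^\infty)$, for any $T>0$.

Condition (2) can be met for every $p\in(1,2)$, and in the Coulomb case for every $p\in(3/2,2)$. Only $K=n+\lceil m\rceil$ derivatives are needed.

Ground states, that is, least-action solutions of $-\Delta Q+Q=g(Q)$, exist [9] when
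$$\frac{N-2}{N+\gamma}<\frac1p<\frac N{N+\gamma}. \tag{3}$$

**Theorem B.**

1. Assume (3). Then $m=\frac{N-\gamma}{2-p}$ satisfies (2), and every positive ground state lies in $X_*$ for this $m$ and all $M,K$.
2. Assume (2), (3) and $m>N/2$. Then the solution in Theorem A is unique in $L^\infty([-T,T];H^1)$.
3. Assume $\gamma<N(p-1)-1$ and $\frac N2<m\le\frac{N-\gamma}{2-p}$. If $v_0\in X_*$ and $\beta>0$ is large, then $e^{i\beta|x|^2/4}v_0$ has a solution on $[0,\infty)$. It satisfies $\|u(t)\|_\infty\lesssim\langle t\rangle^{-N/2}$ and scatters in $H^s$ for $0\le s<m-N/2$.

For the last theorem, let $\mu$ be real and put
$$E(u)=\frac12\|\nabla u\|_2^2-\frac\mu{2p}\int V[u]|u|^p .$$
An *$H^1$ solution* on an interval $J$ is a distributional solution in $L^\infty_{\rm loc}(J;H^1)$. An *energy solution* is an $H^1$ solution on $\mathbb R$ with $E(u(t))\le E(u(0))$ for all $t$.

**Theorem C (generic global well-posedness in $H^1$).** Let $\mu\in\mathbb R$ and $N-\gamma<2$, and suppose
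$$0<2-p\le\frac{c^2}{16N},\qquad\text{where } c=\min\{N-\gamma,\;2-N+\gamma\}. \tag{4}$$
Every $u_0\in H^1$ has an energy solution. There is a dense $G_\delta$ set $\mathcal G\subset H^1$ such that, for $u_0\in\mathcal G$, this solution $u$ has the following properties.

1. It belongs to $C(\mathbb R;H^1)$ and conserves mass and energy.
2. It is the only $H^1$ solution with datum $u_0$, on any interval containing $0$.
3. If $u_k$ are any energy solutions with $u_k(0)\to u_0$ in $H^1$, then $u_k\to u$ in $L^\infty([-T,T];H^1)$ for every $T$.

The interval (4) is short and is not optimized. In the Coulomb case it is $2-\frac1{48}\le p<2$. Uniqueness for *every* $H^1$ datum is not proved here.

To prove Theorem C we add a small rough free wave to smooth data. The Duhamel term is smoother in time than this wave, so it cannot cancel it, and the solution is small only on small sets. The splitting into a random free wave and a smoother remainder goes back to Bourgain [4]. That irregular perturbations can restore uniqueness is known for ODEs [5]. The final category argument is of the kind used for ODEs by Orlicz and by Lasota and Yorke [8].

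### Notation and quoted results

Write
$$a=N-\gamma,\quad \theta=2-p,\quad \mathcal Ih=|x|^{-a}*h,\quad f(z)=|z|^{p-2}z,\quad U(t)=e^{it\Delta}.$$
Let $W[u]=V[u]|u|^{p-2}$, with the value $+\infty$ where $u=0$. Let $L^2_s=\langle x\rangle^{-s}L^2$, $Y_s=H^s\cap L^2_s$ and $\Sigma=Y_1$.

We use the Hardy–Littlewood–Sobolev (HLS), Gagliardo–Nirenberg and Moser inequalities, the Strichartz estimates [6], and the following results.

* **(F1)** ([10]; [2, §2.2].) For $s\ge0$, $\|U(t)h\|_{Y_s}\lesssim\langle t\rangle^s\|h\|_{Y_s}$. By density, $U(t)$ is strongly continuous on $Y_s$.
* **(F2)** ([1, Appendix A].) For $s>\frac12$, $|z|\ge1$ and $z\notin\mathbb R$, $\|(-\Delta-z)^{-1}\|_{L^2_s\to L^2_{-s}}\lesssim|z|^{-1/2}$.
* **(F3)** ([9, Theorems 3 and 4].) Under (3), a positive ground state $Q$ is smooth, $Q\sim\langle x\rangle^{-(N-\gamma)/(2-p)}$, and $W[Q](x)\to1$ as $|x|\to\infty$.

## 2. Proof of Theorem A

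Put $\rho=\langle x\rangle^{-m}$ and $A=\{w:\rho w\in X\}$, with $\|w\|_A=\|\rho w\|_X$. For $R\in\{1,2,4,\dots\}$ put $w_R(x)=w(Rx)$. For $R\ge2$ let
$$\Omega_R=\{\tfrac12<|x|<2\},\qquad\Omega_R'=\{\tfrac14<|x|<4\},$$
and let $\Omega_1=B_2$, $\Omega_1'=B_4$. Every fixed real power of $R^m\rho_R$ is bounded in each $C^l(\Omega_R')$, uniformly in $R$.

**Lemma 1.** $A$ is a Banach algebra. If $\Phi:\mathbb C\to\mathbb C$ is smooth in the real sense, then $w\mapsto\Phi(w)$ is Lipschitz on bounded subsets of $A$.

*Proof.* Let $b_l=0$ for $l\le M$ and $b_l=-m$ for $l>M$. By scaling,
$$\|\langle x\rangle^{m+b_l}\nabla^l(\rho w)\|_2^2\sim\sum_RR^{N-2l+2b_l}\|\nabla^l(R^m\rho_Rw_R)\|^2_{L^2(\Omega_R)} .$$
On $\Omega_R$ we have $\|h\|_{H^l}\sim\|h\|_2+\|\nabla^lh\|_2$. Also $\sum_RR^{N-2l}<\infty$ for $l\ge n$. Hence
$$\|w\|_A^2\sim\|w\|_\infty^2+\sum_{l=n}^K\sum_RR^{N-2l+2b_l}\|w_R\|^2_{H^l(\Omega_R)}. \tag{5}$$
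On $\Omega_R$ apply the Moser inequalities
$$\|h_1h_2\|_{H^l}\lesssim\|h_1\|_\infty\|h_2\|_{H^l}+\|h_2\|_\infty\|h_1\|_{H^l},\qquad \|\Phi(h)\|_{H^l}\le C(\|h\|_\infty)(1+\|h\|_{H^l}).$$
By (5), $A$ is an algebra and smooth compositions preserve bounded sets. The Lipschitz bound follows from $\Phi(w)-\Phi(w')=\int_0^1D\Phi(w'+s(w-w'))(w-w')\,ds$. ∎

Define the linear operator $Sw=\rho^{p-2}\mathcal I(\rho^pw)$. Then
$$g(\rho w)=\rho\,S(|w|^p)f(w). \tag{6}$$

**Lemma 2.** If (2) holds, $S$ is bounded on $A$. If (2) fails, then either $S1\equiv\infty$ or $S1(x)\to\infty$ as $|x|\to\infty$.

*Proof.* If $mp\le\gamma$, then $S1\equiv\infty$, and (2) fails because $p>2(p-1)$. Let $mp>\gamma$. We have
$$\mathcal I\rho^p(x)\sim\langle x\rangle^{-a}\int_{|y|<\langle x\rangle}\rho^p\,dy+\int_{|y|>\langle x\rangle}|y|^{-a}\rho^p\,dy .$$
Therefore $S1\sim\langle x\rangle^{e}$ with
$$e=\max\{\gamma-2m(p-1),\ m(2-p)-(N-\gamma)\},$$
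except that there is an extra factor $\log(2+|x|)$ when $mp=N$.

The second condition in (2) says that $e\le0$. The first says that the interval for $m$ has distinct endpoints in the stated order. The endpoints both equal $m$ exactly when $e=0$ and $mp=N$. So $S1$ is bounded under (2), and tends to infinity otherwise.

Assume (2), and put $\eta=2m(p-1)-\gamma\ge0$. By positivity, $\|Sw\|_\infty\lesssim\|w\|_\infty$. Choose $\chi\in C_c^\infty(\Omega_R')$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{\Omega_R}$, the same for all $R\ge2$. Then
$$(Sw)_R=R^\gamma\rho_R^{p-2}\,\mathcal I\big((1-\chi)\rho_R^pw_R\big)+R^\gamma\rho_R^{p-2}\,\mathcal I\big(\chi\rho_R^pw_R\big).$$
In the first term, $|x-y|\gtrsim1$ for $x\in\Omega_R$. Each derivative of the kernel is then bounded by a multiple of the kernel. So each derivative of this term is $O(\|S1\|_\infty\|w\|_\infty)$ on $\Omega_R$.

In the second term, move the derivatives onto $\chi\rho_R^pw_R$ and use Young's inequality with $|x|^{-a}\in L^1(B_6)$. The powers of $R$ combine to $R^{\gamma+m(2-p)-mp}=R^{-\eta}$. Thus, for every $l$ and for $q\in\{2,\infty\}$,
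$$\|(Sw)_R\|_{W^{l,q}(\Omega_R)}\lesssim\|w\|_\infty+R^{-\eta}\|w_R\|_{W^{l,q}(\Omega_R')}. \tag{7}$$
The set $R\Omega_R'$ is covered by the sets $R'\Omega_{R'}$ with $R/2\le R'\le2R$. So (5) and (7) prove the lemma. ∎

**Lemma 3.** $U(t)$ is a strongly continuous group on $X$. Moreover, $\|U(t)-1\|_{X\to\rho L^\infty}\to0$ as $t\to0$.

*Proof.* Let $u\in X$. Since $K\ge M+m$, we have $\nabla^ju\in Y_m$ for $n\le j\le M$. So (F1) and unitarity handle all the $L^2$ terms of the norm.

For the supremum term, take $\varphi\in C_c^\infty$ equal to $1$ near $0$. For $\ell\ge1$ let $P_\ell$ be the Fourier multiplier $\varphi(\xi/\ell)$. The operator $U(t)P_\ell$ is convolution with a Schwartz function that depends continuously on $t$. Since $\langle x\rangle^m\lesssim\langle y\rangle^m\langle x-y\rangle^m$, it is bounded on $\rho L^\infty$ and norm continuous in $t$.

Next,
$$(1-P_\ell)h=\sum_{|\alpha|=n}\ell^{N-n}q_\alpha(\ell\,\cdot)*\partial^\alpha h,\qquad \widehat{q_\alpha}=c_\alpha(1-\varphi)\,\xi^\alpha|\xi|^{-2n}.$$
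All derivatives of $\widehat{q_\alpha}$ are in $L^2$ because $2n>N$. Hence $q_\alpha\in L^2_m$, and Cauchy–Schwarz gives
$$\|\langle x\rangle^m(1-P_\ell)h\|_\infty\lesssim\ell^{N/2-n}\|\langle x\rangle^m\nabla^nh\|_2 .$$
Apply this to $h=U(t)u-u$. Taking $\ell=1$ gives boundedness. Taking $\ell$ large and then $t$ small gives the last assertion. ∎

**Proof of part 1.** Choose smooth $\Phi_1,\Phi_2$ equal to $|z|^p$ and $f(z)$ for $|z|\ge\lambda/4$. By Lemmas 1 and 2, the map
$$\tilde g(\rho w)=\rho\,S(\Phi_1(w))\,\Phi_2(w)$$
is Lipschitz on bounded subsets of $X$. By Lemma 3 and the contraction principle, the equation
$$u(t)=U(t)u_0+i\mu\int_0^tU(t-s)\tilde g(u(s))\,ds$$
has a unique solution in $C([-T,T];X)$ for some $T=T(L,\lambda)$, with Lipschitz dependence on $u_0$.

By Lemma 3 we may decrease $T$, uniformly in $u_0$, so that $|u(t)-u_0|\le\lambda\rho/2$. Then $|u|\ge\lambda\rho/2$, and $\tilde g(u)=g(u)$ by (6). Any other solution of (1) in $C([-T,T];X)$ solves the modified equation as long as its modulus is at least $\lambda\rho/4$. By continuity in time, it equals $u$ throughout. ∎

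**Proof of part 2.** Suppose $u=\rho w$ is such a solution and $|w(0)|\ge\lambda>0$. The function $w(0)$ is uniformly bounded in $H^n$ on unit balls, so it is uniformly continuous. Hence there are $\tau,\delta>0$ such that, for every $x_0$,
$$|w(t,x)-w(0,x_0)|\le\lambda/2\qquad(0\le t\le\tau,\ |x-x_0|<\delta).$$
In particular $|w|\ge\lambda/2$ everywhere for $t\le\tau$. Let $\omega=w(0,x_0)/|w(0,x_0)|$. On the cylinder above, $\operatorname{Re}(\bar\omega w)\ge\lambda/2$, so (6) gives
$$\operatorname{Re}(\bar\omega g(u))\gtrsim\rho\,S1 .$$
If $S1\equiv\infty$, the nonlinearity is not defined. Otherwise fix $0\le\chi\in C_c^\infty(B_\delta)$ with $\int\chi=1$, and put $\chi_0=\chi(\cdot-x_0)$. By (1),
$$\mu\int_0^\tau\!\!\int g(u)\chi_0=-i\int(u(\tau)-u_0)\chi_0-\int_0^\tau\!\!\int u\,\Delta\chi_0=O(\rho(x_0)).$$
So $\inf_{B(x_0,\delta)}S1$ is bounded in $x_0$. This contradicts Lemma 2. ∎

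## 3. A stability estimate and the proof of Theorem B

Under (3), the exponent $r=2Np/(N+\gamma)$ satisfies $0<N(\frac12-\frac1r)<1$, so $H^1\subset L^r$. By HLS, $\mathcal I$ maps $L^{r/p}$ to its dual $L^{2N/a}$. Hence $g$ maps bounded subsets of $L^r$ to bounded subsets of $L^{r'}\subset H^{-1}$.

An $H^1$ solution therefore has $\partial_tu\in L^\infty_{\rm loc}H^{-1}$ and satisfies Duhamel's formula. By interpolation, on compact intervals,
$$\|u(t)-u(t')\|_2\lesssim|t-t'|^{1/2}. \tag{8}$$

**Lemma 4.** Assume (3). Let $u$ be an $H^1$ solution on a compact interval $J$ such that
$$W[u]\in L^{(N+2)/2}(J\times\mathbb R^N)+L^\infty(J\times\mathbb R^N). \tag{9}$$
If $\tilde u$ is any $H^1$ solution on a compact interval $J'\subset J$, and $t_0\in J'$, then
$$\sup_{J'}\|u-\tilde u\|_2\le C\|u(t_0)-\tilde u(t_0)\|_2 .$$
The constant depends only on $u$, $J$ and an upper bound for $\|\tilde u\|_{L^\infty H^1}$.

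*Proof.* For $z\neq0$ we have $|f(z)-f(z')|\lesssim|z|^{p-2}|z-z'|$. If $|z-z'|\le|z|/2$, this is the mean value theorem. Otherwise it follows from $|f(z)-f(z')|\lesssim|z-z'|^{p-1}$.

Put $w=u-\tilde u$ and write
$$g(u)-g(\tilde u)=V[u]\big(f(u)-f(\tilde u)\big)+\big(V[u]-V[\tilde u]\big)f(\tilde u). \tag{10}$$
The first term is pointwise $O(W[u]|w|)$. The second has $L^{r'}$ norm $O(\|w\|_r)$, by HLS.

Split $W[u]=W_1+W_2$ as in (9). Let $(q,r)$ be Strichartz admissible, so that $q>2$. For an interval $I\subset J'$, let $\|w\|_I$ be the sum of the $L^\infty_tL^2_x$, $L^{2+4/N}_{t,x}$ and $L^q_tL^r_x$ norms over $I$. It is finite by Sobolev embedding. For $t_1\in I$, the Strichartz and Hölder inequalities give
$$\|w\|_I\lesssim\|w(t_1)\|_2+\Big(\|W_1\|_{L^{(N+2)/2}(I\times\mathbb R^N)}+|I|\,\|W_2\|_\infty+|I|^{1-2/q}\Big)\|w\|_I .$$
Divide $J$ into finitely many intervals on which the last term can be absorbed, and iterate. ∎

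**Proof of Theorem B, part 1.** Condition (3) gives $\gamma<N(p-1)<2N(p-1)/p$. So (2) holds, and $\eta>0$ in (7). It suffices to prove
$$|\nabla^jQ|\lesssim\rho\langle x\rangle^{-j}\qquad\text{for all }j\ge0. \tag{11}$$
For $j=0$ this is (F3), which also gives $w:=Q/\rho\sim1$.

Suppose (11) holds for orders below $j$. Since $V[Q]=\rho^{\theta}S(w^p)$, estimate (7) gives $|\nabla^iV[Q]|\lesssim\rho^\theta\langle x\rangle^{-i}$ for $i<j$. By the equation, $\Delta\nabla^{j-1}Q$ is bounded. The interior gradient estimate then shows that $\nabla^jQ$ is bounded. Thus
$$|\nabla^jQ|\lesssim\rho\langle x\rangle^{e-j} \tag{12}$$
holds with $e=m+j$.

Suppose (12) holds for some $e\ge0$, and put $e'=\max\{e-\eta,0\}$. Then $\|(w^p)_R\|_{W^{j,\infty}(\Omega_R')}\lesssim R^e$, so (7) gives $|\nabla^jV[Q]|\lesssim\rho^\theta\langle x\rangle^{e'-j}$. Differentiating the equation, we get for $|\alpha|=j$
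$$\mathcal L\,\partial^\alpha Q=O(\langle x\rangle^{e'-j-m}),\qquad \mathcal L=-\Delta+1-(p-1)W[Q].$$
By (F3), the potential of $\mathcal L$ is at least $\theta/2$ outside a large ball. Enlarging the ball, we also have $\mathcal L\langle x\rangle^s\ge\frac\theta4\langle x\rangle^s$ there for $s=e'-j-m$ and $s=1$.

Apply the maximum principle outside the ball to $C\langle x\rangle^{e'-j-m}+\varepsilon\langle x\rangle\pm\partial^\alpha Q$ with $C$ large, and let $\varepsilon\to0$. This gives (12) with $e'$ in place of $e$. After finitely many steps $e=0$, which is (11).

**Part 2.** Here $X\subset H^1$, and $W[\rho w]=S(|w|^p)|w|^{p-2}$ is bounded along the solution. Apply Lemma 4.

**Part 3.** The hypotheses imply (2). We follow [7] and [2, §4]. Put $t'=t/(1+\beta t)$ and
$$u(t,x)=(1+\beta t)^{-N/2}e^{\frac{i\beta|x|^2}{4(1+\beta t)}}\,v\Big(t',\frac x{1+\beta t}\Big).$$
Then (1) for $u$ is equivalent to (1) for $v$ with $\mu$ replaced by $\mu(1-\beta t')^{N(p-1)-2-\gamma}$. This coefficient has norm $O(1/\beta)$ in $L^1(0,1/\beta)$. For large $\beta$, the proof of Theorem A therefore gives $v\in C([0,1/\beta];X)$. The $L^\infty$ decay follows.

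Moreover,
$$U(-t)u(t)=e^{i\beta|x|^2/4}U(-t')v(t').$$
We have $X\subset Y_s$. Multiplication by $e^{i\beta|x|^2/4}$ is bounded on $Y_s$, by (F1) and the Fourier transform. So $U(-t)u(t)$ converges in $Y_s$ as $t\to\infty$. ∎

## 4. Proof of Theorem C

Throughout this section $\mu$ is real and (4) holds. Thus
$$0<a<2,\qquad c=\min\{a,2-a\}\le1,\qquad N\theta\le c^2/16\le c/16 .$$
Since $Np-N-\gamma=a-N\theta\in(0,2)$, condition (3) holds.

### 4.1. Existence

**Lemma 5.** Every $H^1$ solution conserves mass, and is locally bounded in $\Sigma$ if $u(0)\in\Sigma$. Every $u_0\in H^1$ has an energy solution. All energy solutions satisfy $\sup_t\|u(t)\|_{H^1}\le C(\|u(0)\|_{H^1})$.

*Proof.* Since $g(u)\bar u$ is real, every bounded real Lipschitz function $\chi$ satisfies
$$\Big|\frac d{dt}\|\chi u\|_2^2\Big|\le4\|\nabla\chi\|_\infty\|\chi u\|_2\|\nabla u\|_2 .$$
Taking $\chi=1$, and then $\chi=\min\{|x|,R\}$ with $R\to\infty$, proves the first assertion. The last assertion follows from
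$$\int V[u]|u|^p\lesssim\|u\|_r^{2p}\lesssim\|u\|_2^{2p-a+N\theta}\|\nabla u\|_2^{a-N\theta},\qquad a-N\theta<2. \tag{13}$$

For existence, put
$$h_k(z)=(|z|^2+k^{-2})^{p/2}-k^{-p},\qquad f_k(z)=(|z|^2+k^{-2})^{(p-2)/2}z .$$
Then $0\le h_k\le|z|^p$ and $|f_k|\le|z|^{p-1}$. Let $\Pi_k$ be the Fourier projection onto $|\xi|\le k$. By HLS and Bernstein's inequality,
$$i\partial_tu_k+\Delta u_k+\mu\Pi_k\big[\mathcal I(h_k(u_k))f_k(u_k)\big]=0,\qquad u_k(0)=\Pi_ku_0,$$
is a locally Lipschitz ODE in $\Pi_kL^2$. It conserves mass, and it conserves the energy with $|u|^p$ replaced by $h_k(u)$. By (13), the $u_k$ are global and bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$.

By Arzelà–Ascoli, along a subsequence $u_k(t)\rightharpoonup u(t)$ in $H^1$ for every $t$. The convergence is strong in $L^r_{\rm loc}$. Thus $h_k(u_k)\rightharpoonup|u|^p$ in $L^{r/p}$ and $f_k(u_k)\to f(u)$ in $L^{r/(p-1)}_{\rm loc}$. It follows that $\mathcal I(h_k(u_k))f_k(u_k)\rightharpoonup g(u)$ in $L^{r'}$, so $u$ is an $H^1$ solution.

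Since $u$ conserves mass, $u_k(t)\to u(t)$ in $L^2$, and hence in $L^r$. So the potential energies converge, and weak lower semicontinuity gives $E(u(t))\le E(u_0)$. ∎

### 4.2. Time regularity of the Duhamel term

Put $b=(c-\theta)/2\in(0,\frac12)$.

**Lemma 6.** For $u,\tilde u$ in a bounded subset of $\Sigma$,
$$V[u]\lesssim\langle x\rangle^{-2b},\qquad \|g(u)-g(\tilde u)\|_{L^2_b}\lesssim\|u-\tilde u\|_2^{p-1}.$$

*Proof.* Summing the Gagliardo–Nirenberg inequality over unit cubes gives
$$\|\langle x\rangle^{1-\sigma}u\|_q\lesssim\|u\|_\Sigma\qquad\text{if }2\le q<\infty\text{ and }\sigma:=N\big(\tfrac12-\tfrac1q\big)<1. \tag{14}$$

Since $N\theta<2p$, Hölder's inequality gives $\Sigma\subset L^p$. So the region $|x-y|\ge\langle x\rangle/2$ contributes $O(\langle x\rangle^{-a})$ to $V[u](x)$.

In the remaining region, $\langle y\rangle\ge\langle x\rangle/2$. Fix $0<\varepsilon<\min\{\gamma,N\theta/4\}$ and take $q=Np/(\gamma-\varepsilon)$. Then $p\sigma=a-N\theta/2+\varepsilon\in(0,p)$. By Hölder's inequality and (14), this region contributes at most a constant times
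$$\langle x\rangle^{\varepsilon-p(1-\sigma)}\le\langle x\rangle^{a-2+\theta}\le\langle x\rangle^{-2b}.$$
This proves the first bound.

For the second, use (10). Since $2b>N\theta$, we have $\langle x\rangle^bV[u]\lesssim\langle x\rangle^{-b}\in L^{2/\theta}$. Also $\|f(u)-f(\tilde u)\|_{2/(p-1)}\lesssim\|u-\tilde u\|_2^{p-1}$. As $\frac\theta2+\frac{p-1}2=\frac12$, this bounds the first term of (10).

Now take $q=2N(p-1)/\gamma$ in (14). Then $(p-1)\sigma=(a-N\theta)/2>0$ and $(p-1)(1-\sigma)\ge b$. So $\langle x\rangle^b|u|^{p-1}$ and $\langle x\rangle^b|\tilde u|^{p-1}$ are bounded in $L^{2N/\gamma}$. By Hölder's inequality and HLS, the $L^2_b$ norm of the second term of (10) is at most a constant times
$$\|V[u]-V[\tilde u]\|_{2N/a}\lesssim\big\||u|^p-|\tilde u|^p\big\|_{2N/(N+\gamma)}\lesssim\|u-\tilde u\|_2\lesssim\|u-\tilde u\|_2^{p-1}.\qquad∎$$

**Lemma 7.** Let $u$ be an $H^1$ solution on $[0,T]$, $T\ge1$, with $u(0)\in\Sigma$. Put $D(t)=u(t)-U(t)u(0)$. Then, uniformly in $R\ge1$ and $0<h\le R^{-2}$,
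$$\int_0^{T-h}\!\!\int_{B_R}|D(t+h)-D(t)|^2\,dx\,dt\lesssim R\,h^{\frac32+\frac{2c}5}. \tag{15}$$

*Proof.* Let $F=i\mu e^{-t}\mathbf 1_{[0,T]}g(u)$. By Lemmas 5 and 6 and by (8),
$$\|F(\cdot+h)-F\|_{L^2(\mathbb R;L^2_b)}\lesssim|h|^{(p-1)/2}\qquad(|h|\le1).$$
Here the jumps at $0$ and $T$ contribute only $O(|h|^{1/2})$. Hence $F\in H^\alpha(\mathbb R;L^2_b)$ for $0<\alpha<(p-1)/2$.

Let $y(t)=\int_{-\infty}^te^{-(t-t')}U(t-t')F(t')\,dt'$, so that $y=e^{-t}D$ on $[0,T]$. The Fourier transform in time, with kernel $e^{i\omega t}$, gives
$$\hat y(\omega)=-i\mathcal R\hat F(\omega),\qquad\mathcal R=(-\Delta-\omega-i)^{-1}.$$
Fix $s>\frac12$. By (F2), $\|\mathcal R\|_{L^2_s\to L^2_{-s}}\lesssim\langle\omega\rangle^{-1/2}$. Since $\mathcal R\mathcal R^*=(\mathcal R-\mathcal R^*)/(2i)$, we also have $\|\mathcal R\|_{L^2\to L^2_{-s}}\lesssim\langle\omega\rangle^{-1/4}$. By interpolation,
$$\|\mathcal R\|_{L^2_b\to L^2_{-s}}\lesssim\langle\omega\rangle^{-\frac14-\frac b{4s}} .$$
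Thus $y\in H^\beta(\mathbb R;L^2_{-s})$ with $\beta=\alpha+\frac14+\frac b{4s}<1$.

Since $R\le h^{-1/2}$, the left side of (15) is at most a constant times $R^{2s}h^{2\beta}\le R\,h^{2\beta-s+1/2}$. As $\alpha\uparrow\frac{p-1}2$ and $s\downarrow\frac12$, the last exponent tends to
$$\frac32+\frac{c-3\theta}2\ge\frac32+\frac{13c}{32}>\frac32+\frac{2c}5 .\qquad∎$$

### 4.3. A rough free wave

Call $(R,\tau)$ a *scale* if $R\ge1$ and $\tau\le R^{-2}$ are integer powers of $2$. Put
$$\lambda_{R,\tau}=R^{-\frac{N-1}2}\,\tau^{\frac34(1+\frac c5)} .$$

**Lemma 8.** There is $\zeta\in\Sigma$ such that $z(t)=U(t)\zeta$ has the following property. For every $T\in\mathbb N$ and every scale, the measure $\Theta_T(R,\tau)$ of the set
$$\big\{(t,t',x)\in[-T,T]^2\times B_R:\ |t-t'|\le\tau,\ |z(t,x)-z(t',x)|\le\lambda_{R,\tau}\big\}$$
is at most $C_TR^N\tau^{1+9c/50}$.

*Proof.* Define $\kappa>\frac34$ by $\frac3{4\kappa}(1+\frac c5)=1+\frac{19c}{100}$. Write $x=(x_1,x')$, where $x'$ is absent if $N=1$. For dyadic $1\le R\le k$ let
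$$\psi_{k,R}(x)=k^{-2\kappa}R^{-\frac{N-1}2}\exp\Big(ikx_1-\frac{x_1^2}{k^2}-\frac{|x'|^2}{R^2}\Big).$$
Then $\|\psi_{k,R}\|_\Sigma\lesssim k^{3/2-2\kappa}$, which is summable over all such pairs. An explicit computation gives
$$U(t)\psi_{k,R}=k^{-2\kappa}R^{-\frac{N-1}2}e^{i(kx_1-k^2t)}\,G,$$
where
$$G=\Big(1+\frac{4it}{k^2}\Big)^{-\frac12}\Big(1+\frac{4it}{R^2}\Big)^{-\frac{N-1}2}\exp\Big(-\frac{(x_1/k-2t)^2}{1+4it/k^2}-\frac{|x'/R|^2}{1+4it/R^2}\Big).$$
We have $|G|\le1$ everywhere. For $|t|\le T$ and $|x|\le R\le k$, we also have $|G|\ge C_T^{-1}$ and $|\partial_tG|\le C_T$.

Let $\zeta=\sum\mathfrak g_{k,R}\psi_{k,R}$, where the $\mathfrak g_{k,R}$ are independent standard complex Gaussians. Almost surely this series converges in $\Sigma$, and the series for $z$ converges uniformly.

Fix $T$, a scale $(R,\tau)$, a point $x\in B_R$, and $t,t'\in[-T,T]$ with $0<h:=|t-t'|\le\tau$. Choose dyadic $k$ with $\frac14<k^2h\le1$. Then $k\ge R$, and
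$$|(U(t)-U(t'))\psi_{k,R}(x)|\ge k^{-2\kappa}R^{-\frac{N-1}2}\big(C_T^{-1}|e^{ik^2h}-1|-C_Th\big)\gtrsim_Th^\kappa R^{-\frac{N-1}2},$$
provided $\tau$ is below some threshold $\tau_T>0$.

So $z(t,x)-z(t',x)$ is a centred circular complex Gaussian with variance $\gtrsim_T R^{1-N}h^{2\kappa}$. Put $\delta=\tau^{\frac34(1+c/5)}$. The probability that this Gaussian has modulus at most $\lambda_{R,\tau}$ is $\lesssim_T\min\{1,\delta^2h^{-2\kappa}\}$. By Fubini's theorem,
$$\mathbb E\,\Theta_T(R,\tau)\lesssim_TR^N\int_0^\infty\min\{1,\delta^2h^{-2\kappa}\}\,dh\lesssim R^N\delta^{1/\kappa}=R^N\tau^{1+19c/100}.$$

Each $\tau$ occurs in $O(\log(2/\tau))$ scales, and only finitely many scales have $\tau\ge\tau_T$. Therefore
$$\mathbb E\sum_{(R,\tau)}R^{-N}\tau^{-1-9c/50}\,\Theta_T(R,\tau)<\infty .$$
Almost surely the sum is finite for every $T\in\mathbb N$. Fix one such outcome. ∎

### 4.4. Solutions with rough data are rarely small

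With $\zeta$ as in Lemma 8, let
$$\mathcal D=\{\phi+\varepsilon\zeta:\ \phi\in H^2\cap\Sigma,\ \varepsilon>0\}.$$
This set is dense in $H^1$.

**Proposition 9.** Every global $H^1$ solution with datum in $\mathcal D$ satisfies (9) on every compact interval.

*Proof.* We treat $[0,T]$ with $T\in\mathbb N$. Negative times follow by considering $\overline{u(-t)}$, since the property in Lemma 8 is invariant under this operation. Constants may depend on $u$, $\phi$, $\varepsilon$ and $T$.

Write $u=\varepsilon(z+v)$, where $\varepsilon v=U(t)\phi+D$. Since $\|(U(h)-1)\phi\|_2\le h\|\Delta\phi\|_2$, estimate (15) holds with $v$ in place of $D$.

*Step 1: a sublevel estimate.* Fix a scale $(R,\tau)$, put $\lambda=\lambda_{R,\tau}$, and let
$$Z=\{(t,x)\in[0,T]\times B_R:\ |z+v|\le\lambda/4\}.$$
Partition $[0,T]$ into intervals $I$ of length $\tau$. For $t\in I$, let $v^\tau(t,x)$ be the average of $v(\cdot,x)$ over $I$. By Jensen's inequality and (15),
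$$\int_0^T\!\!\int_{B_R}|v-v^\tau|^2\le\frac2\tau\int_0^\tau\!\!\int_0^{T-h}\!\!\int_{B_R}|v(t+h)-v(t)|^2\,dx\,dt\,dh\lesssim R\,\tau^{\frac32+\frac{2c}5}.$$
Let $Z_1=Z\cap\{|v-v^\tau|>\lambda/4\}$. Since $\lambda^2=R^{1-N}\tau^{\frac32+\frac{3c}{10}}$, Chebyshev's inequality gives $|Z_1|\lesssim R^N\tau^{c/10}$.

On $Z_2=Z\setminus Z_1$ we have $|z+v^\tau|\le\lambda/2$. Let $Z_2(I,x)=\{t\in I:(t,x)\in Z_2\}$. Since $v^\tau(\cdot,x)$ is constant on $I$, any $t,t'\in Z_2(I,x)$ satisfy $|z(t,x)-z(t',x)|\le\lambda$. By Cauchy–Schwarz and Lemma 8,
$$|Z_2|^2\le\frac{T|B_R|}\tau\sum_I\int_{B_R}|Z_2(I,x)|^2\,dx\le\frac{T|B_R|}\tau\,\Theta_T(R,\tau)\lesssim R^{2N}\tau^{9c/50}.$$
Hence $|Z|\lesssim R^N\tau^{9c/100}$.

Given $0<\delta\le R^{-2}$, choose dyadic $\tau$ with $\tau\le\delta^{10/9}<2\tau$. Then $(R,\tau)$ is a scale, and $\tau^{\frac34(1+c/5)}\ge\tau^{9/10}\ge\delta/2$. We obtain
$$\Big|\Big\{(t,x)\in[0,T]\times B_R:\ |u|\le\frac\varepsilon8R^{-\frac{N-1}2}\delta\Big\}\Big|\lesssim R^N\delta^{c/10}. \tag{16}$$

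*Step 2: integrability of $W[u]$.* Let $\Gamma_1=B_1$, and $\Gamma_R=B_R\setminus B_{R/2}$ for dyadic $R\ge2$. On $[0,T]\times\Gamma_R$, outside the set in (16), Lemma 6 gives
$$W[u]\le C_1R^{-c+\theta+\theta(N-1)/2}\delta^{-\theta}\le C_1R^{-3c/4}\delta^{-\theta}.$$
For $\Lambda\ge1$ take $\delta=(\Lambda R^{3c/4})^{-1/\theta}$, which is at most $R^{-2}$. Put $\nu=c/(10\theta)$. Summing (16) over $R$, we get
$$\big|\{(t,x)\in[0,T]\times\mathbb R^N:\ W[u]>C_1\Lambda\}\big|\lesssim\Lambda^{-\nu}\sum_RR^{N-3c\nu/4}.$$
By (4), $\nu\ge8N/(5c)$. Hence $3c\nu/4\ge6N/5$, and the sum converges. Also $\nu\ge8N/5>(N+2)/2$. Therefore $W[u]\mathbf 1_{\{W[u]>C_1\}}\in L^{(N+2)/2}$, which proves (9). ∎

### 4.5. The residual set

For $d\in\mathcal D$, let $u^d$ be an energy solution with datum $d$. By Proposition 9 and Lemma 4, any $H^1$ solution that agrees with $u^d$ at one time $t_0$ agrees with it at all times. Apply this to an energy solution started from $u^d(t_0)$ at time $t_0$. We get $E(u^d(t))\le E(u^d(t_0))$ for all $t$ and $t_0$. So $u^d$ conserves energy.

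Let $u_k$ be energy solutions with $u_k(0)\to d$ in $H^1$, and let $t_k\to t$. By Lemma 5, Lemma 4 and (8), the sequence $u_k(t_k)$ is bounded in $H^1$ and converges to $u^d(t)$ in $L^2$, hence in $L^r$. So the potential energies converge. Since
$$\limsup_k E(u_k(t_k))\le E(d)=E(u^d(t)),$$
we get $\limsup_k\|\nabla u_k(t_k)\|_2\le\|\nabla u^d(t)\|_2$. Thus $u_k(t_k)\to u^d(t)$ in $H^1$.

Taking $u_k=u^d$ shows that $u^d\in C(\mathbb R;H^1)$. For general $u_k$ it then follows that $u_k\to u^d$ in $H^1$, uniformly on compact time intervals.

By this and Lemma 4, for each $j\in\mathbb N$ there is an open ball $O(d,j)\subset H^1$, centred at $d$, with two properties.

* **(i)** Let $u$ be an $H^1$ solution on a compact interval $J$ with $0\in J\subset[-j,j]$. If $u(0)\in O(d,j)$ and $\sup_J\|u\|_{H^1}\le j$, then $\sup_J\|u-u^d\|_2\le1/j$.
* **(ii)** If $u$ is an energy solution with $u(0)\in O(d,j)$, then $\sup_{|t|\le j}\|u-u^d\|_{H^1}\le1/j$.

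Define
$$\mathcal G=\bigcap_{j\ge1}\ \bigcup_{d\in\mathcal D}O(d,j).$$
This is a $G_\delta$ set containing $\mathcal D$, so it is dense. Let $u_0\in\mathcal G$, let $u$ be an energy solution with datum $u_0$, and choose $d_j\in\mathcal D$ with $u_0\in O(d_j,j)$.

By (ii), $u^{d_j}\to u$ in $H^1$, uniformly on compact time intervals. So $u$ is continuous in $H^1$ and conserves mass and energy. This proves part 1.

Let $\tilde u$ be another $H^1$ solution with datum $u_0$ on a compact interval $J\ni0$. By (i), $\sup_J\|u-\tilde u\|_2\le2/j$ for all large $j$. This proves part 2.

Finally, let $u_k$ be energy solutions with $u_k(0)\to u_0$ in $H^1$. For fixed $j$ and all large $k$ we have $u_k(0)\in O(d_j,j)$. Then (ii) gives $\sup_{|t|\le j}\|u_k-u\|_{H^1}\le2/j$. This proves part 3 and completes the proof of Theorem C. ∎
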